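\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bn}{\mathbf{n}}
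\newcommand{\bh}{\mathbf{h}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Integrality of critical $L$-values]{Integrality of critical $L$-values for Hilbert-Siegel modular forms in the left half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

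\begin{document}
\begin{abstract}
We prove an analogue of the Deligne-Ribet theorem for the standard $L$-function of a Hilbert-Siegel cusp form.
After multiplication by an explicit power of the conductor, the twisted critical values in the left half plane have a denominator independent of the twist, apart from at most one explicit prime factor.
After smoothing, they are the character values of an element of an integral group ring.
Examples show that the power and the extra prime are both needed.
We also prove the Galois equivariance of these values in the case excluded by Horinaga and Kakuhama.
\end{abstract}
\maketitle

\section{Introduction}

Once special values of an $L$-function are known to be algebraic, one asks for their denominators and for the congruences among them.
For Hecke characters of a totally real field, Deligne-Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN} answer both questions by proving that smoothed Stickelberger elements are integral.
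For elliptic modular forms, modular symbols lead to the Mazur-Tate elements \cite{MT}.

For the standard $L$-function of a Siegel modular form, the algebraicity goes back to Harris \cite{Ha} and Sturm \cite{St}; see also \cite{HPSS,Ko,Liu,Mi,Sh3}.
Horinaga and Kakuhama \cite{HK} prove it, with Galois equivariance, at the critical points $m\le 0$ over any totally real field, except for the untwisted value at $m=0$ in full level over $\Q$.
Less is known about integrality.
The $p$-adic $L$-functions of \cite{BS,Liu} control the twists in a $p$-power tower when the form is ordinary at $p$.
The results closest to ours are those of B\"ocherer \cite{Bo} and Katsurada \cite{Kat}.
For forms of full level over $\Q$, they bound the denominators of the twisted values away from the conductor of the twist.

In this paper, we strengthen the main theorem of \cite{HK} to an integrality theorem at all primes, including those which divide the conductor, and we remove its exception.
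No ordinarity is assumed.

Let $F$ be a totally real field of degree $d$ and discriminant $D_F$.
Let $\Pi$ be a cuspidal automorphic representation of $\Sp_{2n}(\A_F)$ such that $\Pi_v$ is a holomorphic discrete series of weight $\lambda_{v,1}\ge\dots\ge\lambda_{v,n}>n$ for every $v\mid\infty$.
Put $|\lambda|=\sum_{v,j}\lambda_{v,j}$.
Let $\varphi\neq0$ be a holomorphic vector of $\Pi$ with Fourier coefficients in a CM field.
For a Hecke character $\mu$ of finite order, an integer $m\le0$ is critical exactly when
\[
k:=n+1-m\le\lambda_{v,n}\quad\text{and}\quad\mu_v=\sgn^k\qquad\text{for all }v\mid\infty .
\]
Let $S$ be a finite set containing the set $S_\infty$ of archimedean places and the places where $\Pi$ or $\mu$ ramifies.
With the Gauss sum $G(\mu)$ and the Petersson norm for the Tamagawa measure, set
\[
L^*(\Pi,\mu)=\frac{L^S(m,\Pi,\mu)}{D_F^{n/2}\,G(\mu)^n\,\pi^{|\lambda|}(2\pi\sqrt{-1})^{dnm}},\qquad
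\cL^S(m,\varphi,\mu)=\frac{L^*(\Pi,\mu)}{\langle\varphi,\varphi\rangle}.
\]
Let $c(\mu_v)$ be the conductor exponent, and let $\Zb$ be the ring of all algebraic integers. Define
\begin{equation}\label{modulus}
\fm=\prod_{v\in S\setminus S_\infty}\fp_v^{\max(1,c(\mu_v))},\qquad
\fm^{\bh}=\prod_{v\mid\infty}v(\fm)^{h_v}\,\Zb,\qquad h_v=\sum_{j=1}^n(\lambda_{v,j}-j+m).
\end{equation}
Here $v\mid\infty$ is viewed as an embedding of $F$.

\begin{thm}\label{thmA}
For all $S$, all $\mu$ and all critical points $m\le 0$, the following hold.
\begin{enumerate}
\item $\sigma(\cL^S(m,\varphi,\mu))=\cL^S(m,{}^\sigma\varphi,{}^\sigma\mu)$ for every $\sigma\in\mathrm{Aut}(\C)$.
\item There is an integer $D\geq1$, depending only on $\varphi$, such that
\[
D\cdot\ell(m,\mu)\cdot\fm^{\bh}\cdot\cL^S(m,\varphi,\mu)\subset\Zb .
\]
Here $\ell(m,\mu)$ is either $1$ or a prime $\ell$ such that, for some integer $0\le i\le n/2$, the character $\mu^2$ is congruent to the power $\Nm^{2m-2-2i}$ of the norm modulo a prime above $\ell$.
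\end{enumerate}
\end{thm}

Outside the case $F=\Q$, $m=0$, $S=S_\infty$, $\mu=\mathbf 1$, part (1) is \cite[Theorem 1.1]{HK}, with a correction to the power of $\sqrt{-1}$ (Remark \ref{rem_sign}).
In that case it follows from \cite{Ko,Mi} for $n\equiv3\bmod4$, and \cite{HK} leaves it open for $n\equiv 1\bmod 4$, $n>1$.
Part (2) is deduced from our main result, which also gives congruences between the twists.

Fix an ideal $\fm$ divisible by the primes where $\Pi$ ramifies, and let $S$ consist of $S_\infty$ and the divisors of $\fm$.
Let $\Cl_\fm$ be the narrow ray class group.
Let $\cX$ be the set of its characters of signature $\sgn^k$ for which \eqref{modulus} returns $\fm$.
For squarefree $\fm$, these are all the characters of that signature.
Put $G_\fm(\mu)=G(\mu)\prod(-\mu(\fp_v))$, the product being over the $v\mid\fm$ where $\mu$ is unramified.

\begin{thm}\label{thmB}
There is an integer $D\ge1$, depending only on $\varphi$, with the following property.
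Let $m$ and $\fm$ be as above, let $\alpha\in\fm^\bh$, and let $\fc_i$ $(0\le i\le n/2)$ be prime ideals not dividing $\fm$. Put
\[
\delta(\mu)=\prod_{0\le i\le n/2}\bigl(1-\mu^2(\fc_i)\Nm\fc_i^{\,2-2m+2i}\bigr),\qquad N=\prod_i\Nm\fc_i .
\]
Then there exists $\Theta\in\Zb[1/N][\Cl_\fm]$ such that
\[
\mu(\Theta)=D\,\alpha\,\delta(\mu)\left(\frac{G(\mu)}{G_\fm(\mu)}\right)^{n}\cL^S(m,\varphi,\mu)\qquad\text{for all }\mu\in\cX .
\]
\end{thm}

In general, the exponent $\bh$ cannot be lowered and the factor $\ell(m,\mu)$ cannot be omitted (Proposition \ref{prop_sharp}).

The proof uses the doubling integral.
With the usual sections, the restricted Eisenstein series has a level which grows with $\fm$, and one loses control of the projection to $\varphi$.
We use instead the section whose restriction to the open orbit is the characteristic function of $\Sp_{2n}(\cO_v)$.
The level is then fixed, but the Fourier coefficients become sums of twisted symplectic Kloosterman sums.
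The main step is to show that these are divisible by a Gauss sum of $\mathrm{GL}_n$ (Proposition \ref{prop_key}).
It uses a M\"obius inversion over lattices, modelled on Kitaoka's formula for local densities \cite{Ki}.

In the case left open in \cite{HK}, the Eisenstein series is not holomorphic.
There we write the $L$-value as a cup product of Kudla-Millson classes for $\mathrm O(2n,2)$.
The link between these classes and the doubling integral is due to Kudla \cite{Ku} and Bruinier-Funke \cite{BF}.

\section{Preliminaries}

\subsection{Notation}
We use the additive character $\psi$ and the measures of \cite[\S2]{HK}.
Let $\fd$ be the different of $F$ and $G(\mu)=D_F^{-1/2}\prod_{v<\infty}\varepsilon_v(0,\mu_v,\psi_v)$.
Put $G=\Sp_{2n}$ and $H=\Sp_{4n}$, and let $\iota\colon G\times G\to H$ be the standard embedding.
In both groups, $\bn(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
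Let $\epsilon=\diag(1_n,-1_n)$.
We write $K(\fn)=\prod_vK_v(\fn)$ for the principal congruence subgroup of $G$ of level $\fn$, and $R$ for right translation.
By \cite[\S2.3]{HK} and the Siegel-Klingen theorem,
\begin{equation}\label{tam}
dg^{\mathrm{Tam}}\in\Q^\times\cdot D_F^{-n(2n+1)/2-n/2}\,\pi^{-dn(n+1)/2}\prod_v dg_v .
\end{equation}

\subsection{Holomorphic automorphic forms}\label{ss_forms}
Let $\cM_\lambda(\fn)$ be the finite dimensional space of $K(\fn)$-fixed automorphic forms on $G(\A_F)$ spanned by the components of holomorphic modular forms of weight $\lambda$.
Let $\cS_\lambda(\fn)$ be its cuspidal subspace.
The Fourier coefficients of $\phi\in\cM_\lambda(\fn)$ are defined by
\[
\phi(\bn(x))=\sum_{T}a_\phi(T)\,e^{-2\pi\tr_{F/\Q}\tr T}\,\psi(\tr Tx),\qquad x\in\Sym_n(F_\infty).
\]
The coefficients with $T$ totally positive determine $\phi$, because there are no singular forms of weight $\lambda$.
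Indeed, suppose that they vanish.
By the Zariski density of congruence subgroups, first of $\mathrm{SL}_n$ and then of $G$, the operator $\det(\partial/\partial z_v)$ kills all $G(F_\infty)$-translates of the underlying vector valued forms.
These forms are then zero, since for $\lambda_{v,n}>n$ the representation on holomorphic functions is topologically irreducible.

For $\sigma\in\mathrm{Aut}(\C)$, there is a form ${}^\sigma\phi\in\cM_{{}^\sigma\lambda}(\fn)$ with coefficients $\sigma(a_\phi(T))$, where $({}^\sigma\lambda)_{\sigma\circ v}=\lambda_v$.
It is cuspidal if $\phi$ is.
For a finite adelic $g$, we have ${}^\sigma(R(g)\phi)=R(g^\sigma)\,{}^\sigma\phi$, where the automorphism $g\mapsto g^\sigma$ preserves $K(\fn)$ and depends only on $\sigma|_{\Q^{\mathrm{ab}}}$.
See \cite[\S10]{Sh3} and \cite[\S3]{HK}.
For complex conjugation $\sfc$, we have ${}^\sfc\phi(g)=\overline{\phi(\epsilon g\epsilon)}$.

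\subsection{The Deligne-Ribet theorem}
We need it in the following form.

\begin{thm}[\cite{CN,DR}]\label{thm_DR}
Let $z\le0$ be an integer, $\fm'$ an integral ideal and $\fc\nmid\fm'$ a prime.
There is an element of $\Z[1/\Nm\fc][\Cl_{\fm'}]$ whose value at each character $\theta$ is $(1-\theta(\fc)\Nm\fc^{1-z})L^{\fm'}(z,\theta)$, where the Euler factors at $\fm'$ are omitted.
\end{thm}

\section{Local Fourier coefficients and zeta integrals}

\subsection{Degenerate principal series representations}
Let $I_v(s,\mu_v)$ be the space of smooth functions on $H(F_v)$ with
\[
f\left(\begin{pmatrix}a&*\\0&{}^ta^{-1}\end{pmatrix}h\right)=\mu_v(\det a)|\det a|^{s+n}f(h).
\]
Thus our $s$ is the variable of the $L$-function.
For $\beta\in\Sym_{2n}(F_v)$, define by analytic continuation
\[
W_\beta(f)=\int_{\Sym_{2n}(F_v)}f(w\bn(x))\psi_v(-\tr\beta x)\,dx,\qquad \sfM f(h)=W_0(R(h)f).
\]
Then $\sfM f\in I_v(1-s,\mu_v^{-1})$.
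Let $\beta$ have rank $r$, corank $t=2n-r$ and nondegenerate part $\beta'$.
For even $t$, let $\chi_\beta$ be the quadratic character attached to $(-1)^{r/2}\det\beta'$.
Locally or globally, put
\begin{gather*}
\sfa(s)=L(s-n,\mu)\prod_{j=0}^{n-1}L(2s-1-2j,\mu^2),\qquad
\sfb(s)=L(s+n,\mu)\prod_{j=0}^{n-1}L(2s+2j,\mu^2),\\
\sfd_\beta(s)=L(s-t/2,\mu\chi_\beta)\prod_{0\le i<t/2}L(2s-1-2i,\mu^2),
\end{gather*}
where the first factor of $\sfd_\beta$ is omitted for odd $t$.
Global $L$-functions have no archimedean factors.
For finite $v$, the operator $\sfa_v(s)^{-1}\sfM$ is entire \cite[Lemma 3.1]{Ya}.

For $h\in H$, split the last $2n$ rows of $h$ into two square matrices $h^{(1)},h^{(2)}$, formed by the columns on which the first and the second copy of $G$ act.
The open $G\times G$-orbit is given by $\det h^{(1)}\ne0$.
On it, $\gamma(h)=\epsilon\,(h^{(2)})^{-1}h^{(1)}$ lies in $G$, and
$\gamma(h\,\iota(g,g'))=(\epsilon g'\epsilon)^{-1}\gamma(h)g$.
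Fix $h_0\in H(\Z)$ with $h_0^{(1)}=1$ and $h_0^{(2)}=\epsilon$.
For finite $v$ and $\xi\in C_c^\infty(G(F_v))$, define a section supported in the open orbit by
\[
f_\xi(h)=\mu_v(\det h^{(1)})^{-1}|\det h^{(1)}|^{-s-n}\,\xi(\gamma(h)).
\]
For $x=\left(\begin{smallmatrix}x_1&y\\{}^ty&x_2\end{smallmatrix}\right)$, this reads
\begin{equation}\label{fxi}
f_\xi(w\bn(x))=\mu_v(\det y)^{-1}|\det y|^{-s-n}\,
\xi\begin{pmatrix}-x_2y^{-1}&{}^ty-x_2y^{-1}x_1\\-y^{-1}&-y^{-1}x_1\end{pmatrix}.
\end{equation}

In \S\S\ref{ss_unr}--\ref{ss_sing}, $v$ is a finite place above $p$, and we drop it from $\cO,\fp,\varpi,q$.
After multiplying $\beta$ by a generator of $\fd_v$, we may replace $\psi_v$ by a character $\psi^0$ of order $0$.
Put $Y=\mu_v(\varpi)q^{-s}$.

\subsection{The unramified section}\label{ss_unr}

\begin{lem}\label{lem_unr}
Let $\mu_v$ be unramified and let $f$ be the spherical section with $f(1)=1$.
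Then $W_\beta(f)=0$ unless $\beta$ is half-integral, and
$\sfb_v(s)W_\beta(f)=\sfd_{\beta,v}(s)F_{\beta,v}(Y)$ with $F_{\beta,v}\in\Z[Y]$.
For global $\beta$, almost all $F_{\beta,v}$ equal $1$.
\end{lem}
\begin{proof}
By \cite[Theorem 16.2]{Sh3}, this holds with $F_{\beta,v}\in\Z[X]$, where $X=q^{-n}Y$.
For nondegenerate $\beta$, the formula of \cite[Theorem 1.1]{CY} is
\[
W_\beta(f)=(1-X)\sum_M(q^{2n+1}X^2)^{l}\,(1+e\,q^{2n-\rho/2}X)\prod_{1\le i<2n-\rho/2}(1-q^{2i}X^2).
\]
Here $M\supset\cO^{2n}$ runs over the lattices on which $\beta$ is integral, and $l$ is the length of $M/\cO^{2n}$.
The numbers $0\le\rho\le2n$ and $e\in\{0,\pm1\}$ depend on $M$, and $e=0$ for odd $\rho$.
Since $\sfb_v(s)^{-1}=(1-X)\prod_{i=1}^n(1-q^{2i}X^2)$, we obtain $\sfb_v(s)W_\beta(f)\in\Z[[Y]]$.
Each coefficient of this series is locally constant in $\beta$, so the same holds for singular $\beta$.
Finally, $\sfd_{\beta,v}(s)^{-1}\in\Z[Y]$.
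\end{proof}

\subsection{Gauss sums}
Fix $c\ge1$.
Let $\cX_v$ be the set of characters $\chi$ of $\cO^\times$ with $\max(1,c(\chi))=c$, extended by zero to $F_v$.
Let $\cR_v$ be the ring of functions on $\cX_v$ spanned over $\Zb$ by the evaluations $\chi\mapsto\chi(u)$. Put
\[
\tau(\chi,z)=\sum_{u\in(\cO/\fp^c)^\times}\chi(u)\psi^0(zu/\varpi^c),\qquad\tau=\tau(\chi,1),\qquad g_n=\tau^nq^{-cn(n+1)/2}.
\]
For $z\in\cO$, we have $\tau(\chi,z)\in\tau\cR_v$.
Indeed, it equals $\chi(z^{-1})\tau$ for a unit $z$.
For a nonunit $z$, it equals $0$ if $c\ge2$, and $-\tau\sum_u\chi(u)$ if $c=1$.
Moreover, $\tau$ is invertible in $\cR_v[1/p]$.
This is because $\chi(-1)\tau(\chi,1)\tau(\chi^{-1},1)$ equals $q^c$ if $c\geq 2$, and becomes $q$ after multiplication by $1+\sum_u\chi(u)$ if $c=1$.

\begin{lem}\label{lem_gauss}
Let $\fA$ be an $\cO$-lattice between $\fp\Mat_n(\cO)$ and $\Mat_n(\cO)$.
If $c=1$, assume that $\fA$ is an order containing the lower triangular matrices.
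Then, for every additive character $\eta$ of $\fA$,
\[
\int_\fA\chi(\det u)\eta(u)\,du\in g_n\cR_v .
\]
\end{lem}
\begin{proof}
The integral vanishes unless $\eta(u)=\psi^0(\tr(Cu)/\varpi^c)$ with $C$ integral.
If $\fA$ is an order as stated, then $\fA^\times$ modulo $\fp^c\Mat_n(\cO)$ is a union of cosets of the lower triangular group.
The sum over one coset is either $0$ or of the form $q^{cn(n-1)/2}\chi(u_0)\prod_{j=1}^n\tau(\chi,z_j)$.
Each residue class has volume $q^{-cn^2}$, so the claim follows for such orders and any $c$.

Let $c\ge2$ and write $\chi(1+\varpi^{c-1}z)=\psi^0(\alpha_\chi z/\varpi)$ with $\alpha_\chi\in\cO^\times$.
Averaging over $u\mapsto u(1+\varpi^{c-1}z)$, $z\in\Mat_n(\cO)$, shows that only the $u$ with $Cu\equiv-\alpha_\chi1_n\bmod\fp$ contribute.
Whether these $u$ lie in $\fA$ does not depend on $\chi$.
Hence the integral is identically zero or equals the integral over $\Mat_n(\cO)$.
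\end{proof}

\subsection{The section of full level}
Let $p$ be odd, and let $f^\circ=f_\xi$ with $\xi$ the characteristic function of $G(\cO)$.
Suppose that $\chi=\mu_v^{-1}|_{\cO^\times}$ lies in $\cX_v$.
Let $q^{j(x)}$ be the largest absolute value of a minor of $x$, including the empty minor $1$.
By Cramer's rule, $\gamma(w\bn(x))$ is integral if and only if $|\det y|=q^{j(x)}$. Therefore
\[
W_\beta(f^\circ)=\sum_{j\ge0}w_jY^j,\qquad w_j=q^{-nj}\int_{j(x)\le j}\Phi(x)\,dx,\qquad\Phi(x)=\chi(\varpi^j\det y)\,\psi^0(-\tr\beta x).
\]
On the domain of integration, $\Phi(x)\ne0$ forces $j(x)=j$.

\begin{prop}\label{prop_key}
For all $\beta$ and $j$, we have $w_j\in g_n\cR_v$.
The series vanishes unless $\varpi^c\beta$ is integral, and it converges for $\mathrm{Re}(s)>t/2$.
\end{prop}
\begin{proof}
Clearly $w_j\in\cR_v[1/p]=g_n\cR_v[1/p]$.
It thus suffices to work in $\cR'=\cR_v\otimes\Z_{(p)}$.

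\emph{Step 1: lattices.}
We view $x$ as a symmetric tensor in $F_v^{2n}\otimes F_v^{2n}$, and also as a map from the dual space to $F_v^{2n}$.
For a lattice $M$, let $M^*$ be its dual and $\Sym(M)$ the lattice of symmetric tensors in $M\otimes M$.
The finite module $\cA_M(x)=(M+xM^*)/M$ carries the nondegenerate form $(xa,xa')\mapsto x(a,a')\in F_v/\cO$.
Let $j_M(x)$ be its length.
For $M_0=\cO^{2n}$, we have $j_{M_0}(x)=j(x)$.

Let $M\subset M'$, with $I=M'/M$ of length $l$.
The chain $M\subset M'\subset M'+xM'^*\subset M'+xM^*$ gives
\begin{equation}\label{length}
j_M(x)\le j_{M'}(x)+2l .
\end{equation}
Equality forces $I\subset\cA_M(x)$, and for such $I$ we have $\cA_{M'}(x)=(I+I^\perp)/I$.
So equality holds if and only if $I$ is a totally isotropic submodule of $\cA_M(x)$.

\emph{Step 2: M\"obius inversion.}
For a finite module $\cA$ with a nondegenerate symmetric form, put
\[
\st(\cA)=\sum_I(-1)^{u}q^{u(u-1)/2},\qquad u=\dim I,
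\]
where $I$ runs over the totally isotropic submodules killed by $\fp$.
The summand is the M\"obius function of the lattice of submodules.
Hence $\sum_I\st(I^\perp/I)=1$, where now $I$ runs over all totally isotropic submodules.

If $\fp\cA\ne0$, then $\st(\cA)=0$.
Indeed, a line $J$ in the last nonzero $\fp^e\cA$ is orthogonal to the $\fp$-torsion of $\cA$, and the term of each $I\supset J$ cancels the terms of the complements of $J$ in $I$.
If $\fp\cA=0$ and $\dim\cA=\rho$, the Solomon-Tits theorem gives $\st(\cA)=\pm q^{\lfloor(\rho-1)^2/4\rfloor}$, with a sign determined by the Witt index.

For $x\in\fp^{-1}\Sym(M)$, let $\bar x$ be the tensor on $\bar M=M/\fp M$ induced by $\varpi x$.
By Step 1,
\begin{equation}\label{mobius}
q^{nj}w_j=\sum_{M\supset M_0}\ \int_{x\in\fp^{-1}\Sym(M),\ \mathrm{rank}\,\bar x\le\rho}\st(\cA_M(x))\,\Phi(x)\,dx .
\end{equation}
Here $l$ is the length of $M/M_0$ and $\rho=j-2l$.
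By \eqref{length}, $\Phi$ vanishes where the rank is less than $\rho$.

\emph{Step 3: flags.}
Write $\rho=2i+b$ with $b\in\{0,1,2\}$.
For subspaces $U\subset Z\subset\bar M$ of dimensions $i$ and $i+b$, let $\Lambda(U,Z)$ be the lattice of $x\in\fp^{-1}\Sym(M)$ such that the image of $\bar x$ in $\Sym(\bar M/U)$ lies in $\Sym(Z/U)$.
On this lattice $\bar x$ has rank at most $\rho$, and
\begin{equation}\label{volume}
\log_q\vol\Lambda(U,Z)=(2n+1)l+2ni-i(i-1)/2+b(b+1)/2 .
\end{equation}
Let $M'\subset M''$ be the lattices between $M$ and $\fp^{-1}M$ which correspond to $U\subset Z$.

Suppose that $\bar x$ has rank $\rho$.
By Step 1 for $M\subset M'$, the number of flags with $x\in\Lambda(U,Z)$ is the number of totally isotropic $i$-dimensional subspaces of $\cA_M(x)$.
If $i$ is the Witt index, this number is a product of factors $q^e+1$ with $e\ge0$, so it is prime to $p$.
If $i$ exceeds the Witt index, it is zero.
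For odd $\rho$ there is one possible Witt index, and for even $\rho$ there are at most two.
So on the locus of rank $\rho$, the function $\st(\cA_M(x))$ is $q^{\lfloor(\rho-1)^2/4\rfloor}$ times a $\Z_{(p)}$-linear combination of the functions $\sum_{U,Z}\mathbf 1_{\Lambda(U,Z)}$, one for each possible $b$.

\emph{Step 4: the integral over $\Lambda=\Lambda(U,Z)$.}
Denote by the subscripts $1,2$ the projections of a lattice to the two copies of $F_v^n$.
Since $\Lambda\subset(M''\otimes M')\cap(M'\otimes M'')$, the block $y$ lies in
\[
\fA=(M_1''\otimes M_2')\cap(M_1'\otimes M_2'').
\]
The projections of $M'$ and $M''$ have lengths at most $l+i$ and $l+i+b$ over $\cO^n$, and these two numbers add up to $j$.
We may assume that $\Phi$ is not identically zero on $\Lambda$.
Then all four bounds are attained.
In suitable bases, $M_1''\otimes M_2'=\Mat_n(\cO)$, and $\fA$ is the order of matrices which are block lower triangular of type $(b,n-b)$ modulo $\fp$.
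If $u$ is the matrix of $y$ in these bases, then $\varpi^j\det y=u_0\det u$ with a fixed unit $u_0$.
Fourier inversion on $\fA$ gives
\begin{equation}\label{fourier}
\int_\Lambda\Phi(x)\,dx=\chi(u_0)\frac{\vol\Lambda}{\vol\fA}\sum_\eta\int_\fA\chi(\det u)\eta(u)\,du ,
\end{equation}
where $\eta$ runs over the characters of $\fA$ which pull back to $\psi^0(-\tr\beta x)$.
We have $\vol\fA=q^{-b(n-b)}$.
By Lemma \ref{lem_gauss} and \eqref{volume}, the contribution of $\Lambda$ to $w_j$ lies in $q^eg_n\cR'$, where
\[
e=\lfloor(\rho-1)^2/4\rfloor+l-i(i-1)/2-b(b-1)/2 .
\]
The first term is $i^2-i$, $i^2$, $i^2+i$ for $b=0,1,2$, respectively.
Hence $e\ge0$, except when $b=2$ and $l=i=0$.

\emph{Step 5: the remaining case.}
Now $j=2$, $M=M_0$ and $n\geq2$.
We must show that the integral of $\Phi$ over the $x\in\fp^{-1}\Sym(M_0)$ with $\bar x$ of rank $2$ lies in $q^{2n}g_n\cR'$.

If $c\ge2$, apply \eqref{fourier} with $\fA$ replaced by the image of $\Lambda(0,Z)$.
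This image contains $\fp\Mat_n(\cO)$ and has volume at most $q^{3-2n}$, while $\vol\Lambda(0,Z)=q^3$.
Lemma \ref{lem_gauss} gives the claim.

Let $c=1$.
Group the $x$ according to the two projections of the image of $\bar x$.
After a change of bases, both are spanned by the first two basis vectors.
Then $\bar x$ is supported in a $4\times4$ block, whose off-diagonal $2\times2$ part we call $\bar y$.
We have $\varpi^2\det y\equiv\det\bar y\cdot\det y''\bmod\fp$, where $y''$ is the lower right block of $y$ of size $n-2$.
The integral over $y''$ lies in $g_{n-2}\cR_v$, and $q^{2n}g_n=q\tau^2g_{n-2}$.
So it suffices to prove, for any additive character $\eta$, that
\[
\sum_{\bar x\in\Sym_4(\mathbb F_q),\ \mathrm{rank}\,\bar x=2}\chi(\det\bar y)\,\eta(\bar x)\in q\tau^2\cR' .
\]
Write $\bar x=uB\,{}^tu$, where $B$ is one of the two nondegenerate binary forms and $u=\binom{u_1}{u_2}\in\Mat_{4,2}(\mathbb F_q)$.
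Each $\bar x$ occurs $2(q\pm1)$ times, and $\det\bar y=\det B\det u_1\det u_2$.
Substitute
\[
\chi(\det u_e)=q^{-1}\sum_{z\in\mathbb F_q}\tau(\chi,z)\,\psi^0(-z\det u_e/\varpi),\qquad e=1,2 .
\]
The sums over $u$ become quadratic Gauss sums in eight variables, which are divisible by $q^4$.
Thus the whole sum lies in $q^2\tau^2\cR'$.
This proves the first assertion.

\emph{Step 6: support and convergence.}
On $\Lambda(U,Z)$, the factor $\chi(\det u)$ is invariant under $\fp^c\Sym(M)$.
Hence $M$ contributes to \eqref{mobius} only if $\varpi^c\beta$ is integral on $M$.
Such an $M$ has finitely many possible images modulo the radical of $\beta$.
So for given $l$, the number of these $M$ is $O(q^{(t-1)l})$.
Each contributes $O(q^{(2n+1)l})$, and $0\le j-2l\le2n$.
Therefore $|w_j|=O(q^{tj/2})$.
\end{proof}

\subsection{Poles of the singular coefficients}\label{ss_sing}

\begin{lem}\label{lem_poles}
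For any $\xi$, the quotient $W_\beta(f_\xi)/\sfd_{\beta,v}(s)$ is a rational function of $Y$, holomorphic for $\mathrm{Re}(s)<t/2+1$.
For odd $p$ and $f_\xi=f^\circ$, it is a polynomial in $Y$.
If $t=0$, then $W_\beta(f_\xi)$ itself is a Laurent polynomial.
\end{lem}
\begin{proof}
The last assertion is Karel's theorem \cite{Kar}.
In general, we may take $\beta=\diag(\beta',0)$ after translating the section $f$.
Integrate first over the entries of $x$ outside the upper left $r\times r$ block.
This defines a section $f'$ for $\Sp_{2r}$ with unitarily normalized parameter $s'=s-(t+1)/2$.
We have $W_\beta(f)=W_{\beta'}(f')$, and $\sfM f'$ is the restriction of $\sfM f$ to $\Sp_{2r}$.
Hence $W_{\beta'}(\sfM f')$ is $\sfa_v(s)$ times a Laurent polynomial.
By \cite[Theorem 2.1]{Ik2}, up to a monomial in $Y$,
\[
W_{\beta'}(f')=\frac{\gamma(s-n,\mu_v)\prod_{j=1}^{\lfloor r/2\rfloor}\gamma(2s-1-2n+2j,\mu_v^2)}{\gamma(s-t/2,\mu_v\chi_\beta)}\,W_{\beta'}(\sfM f'),
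\]
where the denominator is omitted for odd $r$.
Write each Tate factor $\gamma(z,\theta)$ as a monomial times $L(1-z,\theta^{-1})/L(z,\theta)$.
The factors $L(z,\theta)$ combine with $\sfa_v(s)$ to give $\sfd_{\beta,v}(s)$.
The other factors have poles only in $\mathrm{Re}(s)\ge t/2+1$.
For $f^\circ$, these poles are excluded by the convergence in Proposition \ref{prop_key}.
\end{proof}

\subsection{Computations at archimedean places}\label{ss_arch}
Let $v\mid\infty$ and $k=n+1-m$.
For $h=\left(\begin{smallmatrix}*&*\\C&C'\end{smallmatrix}\right)$, put $J(h)=\det(\sqrt{-1}\,C+C')$ and
$f_{k,s}=J^{-k}|J|^{k-s-n}$.
Then $\sfM f_{k,s}=W_0(f_{k,s})f_{k,1-s}$.

\begin{lem}\label{lem_archW}
We have $W_0(f_{k,m})\in\pi^{n(n+1)}\Q^\times$.
For $\beta\ge0$ of rank $r$,
\[
W_\beta(f_{k,m})=2^{\lceil r/2\rceil}e^{-2\pi\tr\beta}\,W_0(f_{k,m}).
\]
\end{lem}
\begin{proof}
Put $z=(s-m)/2$, $\kappa=m-1/2$ and $\Gamma_r(z)=\pi^{r(r-1)/4}\prod_{j=0}^{r-1}\Gamma(z-j/2)$. Let
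\[
B(z_1,z_2)=\int_{u>0}e^{-2\tr u}\det(u+2\pi\beta)^{z_1}(\det u)^{z_2-k}\,du .
\]
By \cite[(1.29) and Theorem 4.2]{Sh1},
\[
W_\beta(f_{k,s})=\pm\frac{2^{2n}\pi^{n(2n+1)}e^{-2\pi\tr\beta}\,B(z,z)}{\Gamma_{2n}(n+\frac12+z)\,\Gamma_{2n}(\kappa+z)},
\]
and $B(z_1,z_2)$ is $\Gamma_t(\kappa+z_1+z_2)\Gamma_r(\kappa-t/2+z_2)$ times an entire function.
This entire function is nonzero at the origin, since $B(0,z)=2^{-2n(\kappa+z)}\Gamma_{2n}(\kappa+z)$.
The function $\Gamma_t$ has a pole of order $\lfloor t/2\rfloor$ at $\kappa$.
Hence $B(z,z)/B(0,z)$ tends to $2^{-\lfloor t/2\rfloor}$ as $z\to0$.
It remains to note that $\Gamma_{2n}(n+\frac12)\in\pi^{n^2}\Q^\times$.
\end{proof}

Let $\nu=(\lambda_{v,j}-k)_j$.
Take a real orthonormal basis $\{p_i\}$, for the Fischer product, of the space of pluriharmonic polynomials on $\Mat_{2k,n}(\R)$ of $\mathrm{GL}_n$-type $\nu$. Then
\[
\sum_ip_i(u_1)p_i(u_2)=\cP_\nu({}^tuu),\qquad u=(u_1,u_2),
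\]
for a homogeneous polynomial $\cP_\nu$ of degree $|\nu|$ on $\Sym_{2n}$ with rational coefficients.
Let $\cD_\nu$ be the element of the enveloping algebra of $\{\bn(x)\}$ which multiplies $\psi_v(\tr\beta x)$ by $\cP_\nu(\beta)$.
This is Ibukiyama's operator \cite{Ib}.
Followed by restriction along $\iota$, it carries holomorphic forms of weight $k$ to holomorphic forms of weight $\lambda_v$ in both variables.

\begin{lem}\label{lem_archZ}
The operator $Z_\nu(s)=\int_{G(\R)}(\cD_\nu f_{k,s})(h_0\iota(g,1))\,\overline{\Pi}_v(g)\,dg$ is holomorphic at $s=m$.
There it acts on the conjugates of the holomorphic vectors by a scalar in $\sqrt{-1}^{\,nk}\pi^{n(n+1)/2-|\nu|}\Q^\times$.
\end{lem}
\begin{proof}
Let $\nu=0$.
Write $J(h_0\iota(g,1))=(-2\sqrt{-1})^nJ_0(g)$.
Then $J_0^{-k}$ is the matrix coefficient of a holomorphic unit vector.
Also $|J_0(g)|^{-2}=\det(1-z\bar z)$, where $z$ is the image of $g$ in the bounded model of the symmetric space. Hence
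\[
Z_0(m)\in\sqrt{-1}^{\,nk}\,\Q^\times\int\det(1-z\bar z)^{-1/2}\,dz .
\]
This integral of Hua converges and lies in $\pi^{n(n+1)/2}\Q^\times$.

For general $\nu$, we use the functional equation of \cite{LR}.
It says that $Z_\nu(1-s)$ is $\pm\gamma(s,\Pi_v,\mu_v)Z_\nu(s)$ times a function independent of $\nu$.
Up to sign, the $\gamma$-factor depends on $\nu$ only through
$\prod_j\Gamma_\C(1-s+\lambda_{v,j}-j)/\Gamma_\C(s+\lambda_{v,j}-j)$.
Since $m+\lambda_{v,j}-j\geq1$, its ratio to the $\gamma$-factor for $\nu=0$ lies in $\Q^\times$ at $s=m$.
So it suffices to prove that $Z_\nu(1-m)/Z_0(1-m)\in\pi^{-|\nu|}\Q^\times$.

Let $\phi_0(u)=e^{-2\pi\tr{}^tuu}$, and let $\omega$ be the Weil representation for $\mathrm O(2k)$.
Then $\cD_\nu f_{k,1-m}$ is the Siegel-Weil section of $\sum_ip_i\phi_0\otimes p_i\phi_0$.
Its value at $h_0\iota(g,1)$ is $\pm\sum_i\langle\omega(g)p_i\phi_0,p_i\phi_0\rangle$ times a constant independent of $\nu$.
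By \cite{KV}, the $p_i\phi_0$ span the holomorphic vectors of a nonzero finite multiple of $\Pi_v$.
They are orthogonal, and $\|p_i\phi_0\|^2=(8\pi)^{-|\nu|}\|\phi_0\|^2$.
The claim follows from Schur orthogonality, since ratios of formal degrees are rational.
\end{proof}

\section{Integrality of critical \texorpdfstring{$L$}{L}-values in the left half plane}

\subsection{Eisenstein series and Fourier coefficients}
Choose $\xi_v\in C_c^\infty(G(F_v))$ for each finite $v\in S$.
Let $f_s$ be the section with components $f_{k,s}$ at $v\mid\infty$, $f_{\xi_v}$ at finite $v\in S$, and the spherical section elsewhere. Put
\[
E(h,s)=D_F^{n(2n+1)/2}\,\sfb^S(s)\,W_0(f_{k,s})^{-d}\sum_{\gamma\in P(F)\backslash H(F)}f_s(\gamma h),
\]
where $P$ is the Siegel parabolic subgroup.
We call the case $F=\Q$, $m=0$, $S=S_\infty$, $n\equiv1\bmod4$ \emph{exceptional}.

\begin{prop}\label{prop_eis}
The series $E(h,s)$ is holomorphic at $s=m$.
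Outside the exceptional case, $E=E(\cdot,m)$ is a holomorphic form of weight $k$.
Its Fourier coefficient at a totally positive semidefinite $\beta$ of rank $r$ is
\begin{equation}\label{coef}
a(\beta)=2^{d\lceil r/2\rceil}\,\sfd_\beta^S(m)\prod_{v\notin S}F_{\beta,v}\bigl(\mu_v(\varpi_v)q_v^{-m}\bigr)\prod_{v\in S\setminus S_\infty}W_\beta(f_{\xi_v})\big|_{s=m}.
\end{equation}
\end{prop}
\begin{proof}
By the functional equation, $E(h,s)$ is $\sfa(s)$ times the Eisenstein series of a holomorphic section.
Its components are $f_{k,1-s}$ at $v\mid\infty$, $\sfa_v(s)^{-1}\sfM f_{\xi_v}$ at finite $v\in S$, and the spherical section elsewhere.
By \cite[Theorem 7.1]{Sh2}, applied to Shimura's series and its translates, such an Eisenstein series is holomorphic at $s=m$.
Its value is a holomorphic form unless $F=\Q$, $m=0$ and $\mu^2=\mathbf 1$.

In the latter case, we argue as in \cite[Lemma 5.1]{HK}.
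At a finite $v\in S$, the image of $\sfa_v^{-1}\sfM$ consists of Siegel-Weil sections for both quadratic spaces of dimension $2n+2$ and character $\mu_v$ \cite{KR2}.
So if $S\ne S_\infty$, our section is a sum of Siegel-Weil sections of positive definite spaces over $\Q$.
If $S=S_\infty$, then $n$ is odd, and for $n\equiv3\bmod4$ the section comes from a positive definite even unimodular lattice.
In both cases $E$ is holomorphic, by the Siegel-Weil formula \cite{KR1}.

For $u>0$, consider the element of the Levi subgroup of $P(F_\infty)$ which acts by $u$ on the radical of $\beta$ and trivially on a rational complement.
At this element, the $\beta$-th Fourier coefficient of $E(\cdot,s)$ equals
\[
\sum_{i=0}^tC_i(s)\,u^{d\,e_i(s)},\qquad e_i(s)=i(s+n)+(t-i)(n+1-i-s),
\]
where the $i$-th term comes from the Bruhat cell of corank $i$.
We have $e_0(m)=tk$, and $e_i(m)-tk=i(2m-1-t+i)<0$ for $i>0$.
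The coefficient of a holomorphic form of weight $k$ is proportional to $u^{dtk}$.
Applying $\prod_{i>0}(u\,\partial/\partial u-d\,e_i(s))$, we see that the coefficient of $E$ is $C_0(m)u^{dtk}$.
The big cell term $C_0$ is the normalizing factor times $D_F^{-n(2n+1)/2}\prod_vW_\beta(f_v)$.
Lemmas \ref{lem_unr}, \ref{lem_poles} and \ref{lem_archW} now give \eqref{coef}.
\end{proof}

\subsection{Integral representation}
Let $\cD$ be the product of the operators $\cD_{\nu_v}$ over $v\mid\infty$, and put
\[
\cK(g,g')=G(\mu)^{-n}(\cD E)(\iota(g,g')).
\]
Outside the exceptional case, $\cK$ is holomorphic of weight $\lambda$ in both variables, with Fourier coefficients
\begin{equation}\label{coefK}
a_\cK(T_1,T_2)=G(\mu)^{-n}\sum_{\beta=\left(\begin{smallmatrix}T_1&*\\ *&T_2\end{smallmatrix}\right)}a(\beta)\prod_{v\mid\infty}\cP_{\nu_v}(v(\beta)).
\end{equation}

\begin{prop}\label{prop_int}
Let $\phi\in\Pi$ be a holomorphic vector, spherical outside $S$, and let $\xi=\otimes_v\xi_v$.
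In all cases,
\[
\langle\cK(\cdot,g'),\phi\rangle=C\,L^*(\Pi,\mu)\,(R(\xi)\overline\phi)(\epsilon g'\epsilon).
\]
The constant $C\in\Q^\times$ depends only on $F$, $m$ and the unordered family of the $\lambda_v$.
\end{prop}
\begin{proof}
By the basic identity of \cite{GPSR}, the Eisenstein series of a section $f$ pairs with $\phi$ to give
$\int_{G(\A_F)}f(h_0\iota(g,1))\overline{\phi(\epsilon g'\epsilon g)}\,dg$.
The places outside $S$ contribute $L^S(s,\Pi,\mu)/\sfb^S(s)$, and the finite places in $S$ contribute $R(\xi)$.
Now use \eqref{tam} and Lemmas \ref{lem_archW} and \ref{lem_archZ}, together with
$|\nu_v|+n(n+1)=\sum_j\lambda_{v,j}+nm$ and $nk\equiv nm\bmod2$.
\end{proof}

\subsection{Arithmeticity of critical \texorpdfstring{$L$}{L}-values}
Theorem \ref{thmA} (1) is the case $\phi_1=\phi_2=\varphi$ of the next result, because $\sigma$ commutes with $\sfc$ on a CM field.

\begin{thm}\label{thm_gal}
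Let $\phi_1,\phi_2\in\Pi$ be nonzero holomorphic vectors and $\sigma\in\mathrm{Aut}(\C)$.
Let $\Pi'$ be generated by $\phi_2'={}^{\sfc\sigma\sfc}\phi_2$. Then
\begin{equation}\label{gal}
\sigma(L^*(\Pi,\mu))\,\langle{}^\sigma\phi_1,\phi_2'\rangle=L^*(\Pi',{}^\sigma\mu)\,\sigma(\langle\phi_1,\phi_2\rangle).
\end{equation}
\end{thm}
\begin{proof}
Take $\fn$ supported in $S$ with $\Pi^{K(\fn)}\ne0$.
Both sides are additive in $\phi_2$ and invariant under simultaneous translation of $\phi_1$ and $\phi_2$.
So we may assume that $\phi_2$ is fixed by $K(\fn)$.
After averaging, we may assume the same of $\phi_1$.

\emph{The nonexceptional case.}
Let $\xi_v$ be the characteristic function of $K_v(\fn)$ divided by its volume.
Define $u_\sigma\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(u_\sigma x)$ for finite adeles $x$.
Then $\sigma(G(\mu))={}^\sigma\mu(u_\sigma)G({}^\sigma\mu)$.
The substitution $x\mapsto u_\sigma^{-1}x$ in \eqref{fxi} shows that $\sigma$ carries $W_\beta(f_{\xi_v})$ to ${}^\sigma\mu_v(u_\sigma)^n$ times the same quantity for ${}^\sigma\mu$.
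By \eqref{coef}, \eqref{coefK} and the Siegel-Klingen theorem, ${}^\sigma\cK$ is the kernel $\cK'$ attached to ${}^\sigma\lambda$ and ${}^\sigma\mu$.

We now adapt the linear independence argument of \cite{HK}.
Put $\cS=\cS_\lambda(\fn)$, and let $\cS^\perp$ be its orthogonal complement in $\cM_\lambda(\fn)$.
Take an orthogonal basis $\mathcal B\ni\phi_1$ of $\cS$ whose members $\phi$ generate irreducible representations $\Pi_\phi$.
By Proposition \ref{prop_int} and its analogue for the second variable,
\[
\cK-C\sum_{\phi\in\mathcal B}\frac{L^*(\Pi_\phi,\mu)}{\langle\phi,\phi\rangle}\,\phi\otimes{}^\sfc\phi\ \in\ \cS^\perp\otimes\cS^\perp .
\]
Apply $\sigma$ and pair the first variable with $\phi_2'$.
The result is cuspidal, by Proposition \ref{prop_int} for $\cK'$.
It also lies in ${}^\sigma(\cS^\perp)$, which contains no nonzero cusp form. Hence
\[
L^*(\Pi',{}^\sigma\mu)\,{}^{\sigma\sfc}\phi_2=\sum_{\phi\in\mathcal B}\sigma\left(\frac{L^*(\Pi_\phi,\mu)}{\langle\phi,\phi\rangle}\right)\langle{}^\sigma\phi,\phi_2'\rangle\,{}^{\sigma\sfc}\phi .
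\]
Comparing the coefficients of ${}^{\sigma\sfc}\phi_1$ gives \eqref{gal}.

\emph{The exceptional case.}
Since $n\equiv1\bmod4$, there is an even unimodular lattice of signature $(2n,2)$.
Let $V$ be its rational span.
Let $X$ be the quotient of the symmetric space of $V$ by a neat subgroup of finite index in the isometry group of the lattice, contained in $\mathrm{SO}(V_\R)^0$.
The real dimension of $X$ is $4n$.
The pluriharmonic polynomials of type $\nu$ on $V^n$ form a rational local system $\cH$ on $X$, with the Fischer pairing.
Evaluation defines a polynomial map $\mathbf p\colon V^n\to\cH$.
After a rational rescaling of the pairing, $(\mathbf p(x_1),\mathbf p(x_2))$ is the value of $\cP_\nu$ at the moment matrix of $(x_1,x_2)$.

Let $\varphi_n$ be the Kudla-Millson Schwartz form on $V_\R^n$ \cite{KM}.
It is a closed $2n$-form of weight $n+1$.
We have $\varphi_n(x_1)\wedge\varphi_n(x_2)=\varphi_{2n}(x_1,x_2)$ and $\varphi_{2n}(0)=\mathbf e^{2n}$, where $\mathbf e$ is the Euler form.
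The volume $\int_X\mathbf e^{2n}$ lies in $\Q^\times$.
Let $\theta(g)$ be the theta series of the lattice and $\varphi_n\mathbf p$, and put
\[
\vartheta(\eta)(g)=\int_X(\theta(g)\wedge\eta),\qquad\eta\in H_c^{2n}(X,\cH_\C).
\]
Funke and Millson \cite[\S5 and Theorem 1.1]{FM} show that $\varphi_n\mathbf p$ is cohomologous to their Schwartz form with coefficients.
They also show that the class of $\theta$ is a holomorphic form of weight $\lambda$, whose Fourier coefficients are rational classes of special cycles multiplied by powers of $\mathbf e$.
Thus $\vartheta$ takes values in $\cM_\lambda(1)$ and commutes with $\mathrm{Aut}(\C)$.

Let $\phi\in\cS_\lambda(1)$ generate an irreducible representation $\Pi_\phi$.
Its archimedean component occurs in the theta correspondence with $\mathrm O(2n+2,0)$ \cite{KV}.
For two Witt towers whose signatures differ by $4$, the dimensions of the first occurrences add up to at least $4n+4$ \cite[\S7]{SZ}.
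So this component does not occur below $V_\R$ in the tower of $V_\R$.
By Rallis' tower property, the lift of $\Pi_\phi$ to $\mathrm O(V)$ is zero or cuspidal.
Hence the closed form $\int\theta(g)\overline{\phi(g)}\,dg$ is rapidly decreasing, and it defines a class $\eta_\phi\in H_c^{2n}(X,\cH_\C)$.
For the cup product pairing, which is rational and symmetric, we have
\begin{equation}\label{adj}
\eta\cdot\eta_\phi=\langle\vartheta(\eta),\phi\rangle .
\end{equation}

The Siegel-Weil section of $(\varphi_n\mathbf p\wedge\varphi_n\mathbf p)/\mathbf e^{2n}$ is $\cD f_{k,1}$.
Together with the spherical sections at the finite places, it has the Eisenstein series $\sfa(0)^{-1}\cD E$.
Here $\sfa(0)=\zeta(-n)\prod_{j=0}^{n-1}\zeta(-1-2j)\in\Q^\times$.
Since the lower lifts vanish, the Rallis inner product formula of \cite{GQT} applies.
It identifies the integral over the automorphic quotient of $\mathrm O(V)$ of a product of two theta lifts with the doubling integral of this Eisenstein series.
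By Proposition \ref{prop_int}, there is $C'\in\Q^\times$, independent of $\phi$, such that
\[
\eta_\phi\cdot\eta_{\phi'}=C'L^*(\Pi_\phi,\mathbf 1)\langle{}^\sfc\phi,\phi'\rangle\qquad\text{for all }\phi'\in\cS_\lambda(1).
\]
By M\oe glin's theorem \cite{Mo}, a nonzero cuspidal theta lift lifts back to the original cuspidal representation.
So $\vartheta(\eta_\phi)$ is cuspidal, and \eqref{adj} gives $\vartheta(\eta_\phi)=C'L^*(\Pi_\phi,\mathbf 1)\,{}^\sfc\phi$.

Take $\phi={}^\sfc\phi_1$, which has the same $L$-function as $\phi_1$, and $\phi'=\phi_2'$.
We compute one cup product in two ways by \eqref{adj}:
\begin{align*}
\sigma(\eta_\phi)\cdot\eta_{\phi'}&=\langle{}^\sigma\vartheta(\eta_\phi),\phi'\rangle=C'\sigma(L^*(\Pi,\mathbf 1))\langle{}^\sigma\phi_1,\phi_2'\rangle,\\
\sigma(\eta_\phi)\cdot\eta_{\phi'}&=\sigma\bigl(\langle{}^{\sigma^{-1}}\vartheta(\eta_{\phi'}),\phi\rangle\bigr)=C'L^*(\Pi',\mathbf 1)\,\sigma(\langle{}^\sfc\phi_2,{}^\sfc\phi_1\rangle).
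\end{align*}
Since $\langle{}^\sfc\phi_2,{}^\sfc\phi_1\rangle=\langle\phi_1,\phi_2\rangle$, this is \eqref{gal}.
\end{proof}

\begin{rem}\label{rem_sign}
The period in \cite[Theorem 1.1]{HK} contains $(2\pi\sqrt{-1})^{|\lambda|}$ in place of $\pi^{|\lambda|}$.
This makes no difference for even $|\lambda|$.
For odd $|\lambda|$, the factor $\sqrt{-1}$ must be dropped, as one can check with $\sigma=\sfc$.
Indeed, $\overline{L^S(m,\Pi,\mu)}=L^S(m,\Pi,\bar\mu)$, $\overline{G(\mu)}=(-1)^{dk}G(\bar\mu)$, and $dn(k+m)$ is even.
\end{rem}

\subsection{Integrality of Eisenstein series}
Fix a holomorphic vector $\phi_0\ne0$ of $\Pi$ which is spherical wherever $\Pi$ is unramified.
Fix an ideal $\fn$, divisible by $2$, such that $K(\fn)$ fixes $\phi_0$.
Let $\fm$, $\cX$, $\delta$ and $N$ be as in Theorem \ref{thmB}.
For $v\mid\fm$, we now choose $\xi_v$ as follows:
\begin{itemize}
\item if $v\nmid\fn$, it is the characteristic function of $G(\cO_v)$;
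\item if $v\mid\fn$, it is the characteristic function of $w^{-1}K_v(\fn)$ divided by its volume.
\end{itemize}
Outside the exceptional case, $\cK$ then lies in $\cM_\lambda(\fn)\otimes\cM_\lambda(\fn)$, a space independent of $\fm$ and $\mu$.
Let $\cR$ be the ring of functions on $\cX$ given by elements of $\Zb[\Cl_\fm]$.

\begin{prop}\label{prop_coef}
Exclude the exceptional case.
Then $a(\beta)=0$ unless the entries of $\beta$ lie in $(2\fd\fn\fm)^{-1}$.
There is an integer $D_1\geq1$, depending only on $n$ and $\fn$, such that for every $\beta$ of rank at least $n$, the function
\[
\mu\longmapsto D_1\,\Nm\fm^{n(n+1)/2}\,\delta(\mu)\,G_\fm(\mu)^{-n}a(\beta)
\]
lies in $\cR[1/N]$.
\end{prop}
\begin{proof}
Let $v$ divide both $\fm$ and $\fn$.
By \eqref{fxi}, $W_\beta(f_{\xi_v})$ is a fixed rational multiple of the integral of $\mu_v(\det y)^{-1}\psi_v(-\tr\beta x)$ over the set $x_1\equiv x_2\equiv0$, $y\equiv1\bmod\fn$.
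Expand the condition on $y$ in additive characters of $\Mat_n(\cO_v)$.
Lemma \ref{lem_gauss} shows that $W_\beta(f_{\xi_v})$ lies in $g_n\cR_v$, up to a denominator depending only on $n$ and $\fn$.
The assertion on the support follows from this integral, Lemma \ref{lem_unr} and Proposition \ref{prop_key}.

Let $v\mid\fm$ and $v\nmid\fn$.
Then $W_\beta(f^\circ)/g_n\in\cR_v[[Y]]$ by Proposition \ref{prop_key}.
For $t=0$, it is a polynomial.
Suppose that $t>0$.
Let $\cX_1\subset\cX_v$ consist of the $\chi$ with $\chi^2=1$.
Let $\cX_2\subset\cX_1$ consist of those equal to $\chi_\beta$ on $\cO^\times$ if $t$ is even, and be empty otherwise. Put
\[
P_1=\prod_{0\le i<t/2}(1-q^{2i+1}Y^2),\qquad P_2=1-\chi_\beta(\varpi)q^{t/2}Y,
\]
with $P_2=1$ for odd $t$.
Then $\sfd_{\beta,v}^{-1}$ equals $1$ outside $\cX_1$, $P_1$ on $\cX_1\setminus\cX_2$, and $P_1P_2$ on $\cX_2$.
By Lemma \ref{lem_poles}, the high coefficients of our series vanish outside $\cX_1$.
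Split off the low terms and multiply the rest by $P_1$.
The high coefficients now vanish outside $\cX_2$.
Repeating the step with $P_2$, we obtain
\[
W_\beta(f^\circ)/g_n=Q_0+\frac{Q_1}{P_1}+\frac{Q_2}{P_1P_2},\qquad Q_e\in\cR_v[Y],
\]
where $Q_e$ vanishes outside $\cX_e$ for $e=1,2$.

At $s=m\le0$, the quantity $Y$ lies in $\cR$ for every finite $v$.
The product of the $g_n$ over $v\mid\fm$ is $G_\fm(\mu)^n\Nm\fm^{-n(n+1)/2}$ times the value of $\mu$ at a fixed idele.
The denominators $P_1$ and $P_2$ restore Euler factors of $\sfd_\beta^S(m)$.
Hence, by \eqref{coef}, our function is a sum of terms
\[
Q(\mu)\,\delta(\mu)\,L^{S'}(m-t/2,\mu\chi_\beta)\prod_{0\le i<t/2}L^{S_i}(2m-1-2i,\mu^2),
\]
where the first $L$-value is omitted for odd $t$.
Here $S',S_i\subset S$ and $Q\in\cR$.
Moreover, $Q(\mu)=0$ unless $\mu\chi_\beta$ is unramified on $S\setminus S'$ and $\mu^2$ is unramified on each $S\setminus S_i$.

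We apply Theorem \ref{thm_DR} on the support of $Q$.
The $i$-th factor of $\delta(\mu)$ smooths $L^{S_i}(2m-1-2i,\mu^2)$.
For even $t$, the factor with $i=t/2\le n/2$ is a multiple of $1-\mu\chi_\beta(\fc_i)\Nm\fc_i^{1-m+t/2}$, which smooths the first $L$-value.
Thus the cofactor of $Q$ agrees on the support of $Q$ with an element of $\cR[1/N]$, and each term lies in $\cR[1/N]$.

We have assumed here that $\chi_\beta$ is unramified at $\fc_i$.
This is harmless.
The assertion can be checked at each prime $\ell\nmid N$ separately, and there it is unchanged if $\fc_i$ is replaced by another prime in the same ray class modulo $\fm\ell^e$, with $e$ large.
\end{proof}

\subsection{Integrality of critical \texorpdfstring{$L$}{L}-values}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA} (1), all the numbers $\cL^S(m,\varphi,\mu)$ are algebraic.
The exceptional case concerns a single number, whose denominator we absorb into $D$.
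There are finitely many possibilities for $m$ and for the set of common prime factors of $\fm$ and $\fn$, so we may fix both.

Then $R(\xi)\overline{\phi_0}$ is a fixed translate of $\overline{\phi_0}$.
Choose $g'$ such that it does not vanish at $\epsilon g'\epsilon$.
By Proposition \ref{prop_int}, $\cL^S(m,\varphi,\mu)$ is the value at $\cK$ of a fixed linear form on $\cM_\lambda(\fn)\otimes\cM_\lambda(\fn)$.
By \S\ref{ss_forms}, there are finitely many pairs of totally positive matrices and constants $c(T_1,T_2)\in\C$, all independent of $\fm$ and $\mu$, with
\[
\cL^S(m,\varphi,\mu)=\sum c(T_1,T_2)\,a_\cK(T_1,T_2).
\]
The left side and the $a_\cK(T_1,T_2)$ are algebraic.
After applying a $\Qb$-linear projection $\C\to\Qb$, we may assume that the $c(T_1,T_2)$ are algebraic too.

Every $\beta$ occurring in \eqref{coefK} has rank at least $n$, since $T_1$ is invertible.
Its entries lie in $(2\fd\fn\fm)^{-1}$.
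So, up to a fixed integer, $\prod_vv(\fm)^{|\nu_v|}$ clears the denominator of $\prod_v\cP_{\nu_v}(v(\beta))$.
Since $|\nu_v|+n(n+1)/2=h_v$, the theorem follows from Proposition \ref{prop_coef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} (2)]
Fix a valuation $\ord$ of $\Qb$ with $\ord(\ell)=1$, and put $t_i=2-2m+2i$.
We choose each $\fc_i$ prime to $\ell\fm$ so that $\ord(1-\mu^2(\fc_i)\Nm\fc_i^{t_i})$ is minimal.
By Chebotarev's theorem, there are primes $\fc$ with $\Nm\fc$ arbitrarily close to $(1+2\ell)^{d!}$ in $\Z_\ell$.
For these, $\ord(\Nm\fc^{t_i}-1)=\ord(2\ell\,d!\,t_i)$.
This exceeds $\ord(1-\zeta)$ for every root of unity $\zeta\ne1$.
So the minimum is at most $\ord(2\ell\,d!\,t_i)$.

Let $\ell_0$ exceed $d$, $D_F$ and all possible $t_i+1$.
The primes $\ell\le\ell_0$ cost only a fixed integer.
For $\ell>\ell_0$, the minimum is at most $1$, and it is $0$ unless $\mu^2\equiv\Nm^{-t_i}$.
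This congruence holds for at most one $i$.
If it holds, then the order of $\mu^2$ on $\cO_v^\times$ is a power of $\ell$ for $v\nmid\ell$, and is divisible by a prime factor of $\ell-1$ for $v\mid\ell$.
These conditions cannot hold for two different primes $\ell>\ell_0$.
Theorem \ref{thmB} now gives the assertion.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop_sharp}
Let $F=\Q$, and let $S$ be minimal.
\begin{enumerate}
\item For every even $n$, there are $\Pi$ and $p$ with the following property.
For each critical $m\le0$, the $p$-adic valuation of $\fm^\bh\cL^S(m,\varphi,\mu)$ is bounded as $\mu$ runs over the characters of signature $\sgn^k$ and large $p$-power conductor.
\item Let $n=1$ and let $\Pi$ come from a CM newform of weight $\lambda\ge3$.
For infinitely many primes $\ell$, there is a character $\mu$ such that $\fm^\bh\cL^S(0,\varphi,\mu)$ has $\ell$-adic valuation $-1$.
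\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be a $p$-ordinary newform of weight $\kappa$ and level prime to $p$, with unit root $\alpha$ and other root $\alpha'$.
By \cite{MTT}, there is a bounded measure on $\Z_p^\times$ with the following property.
For $0<j<\kappa$ and $\mu$ of conductor $p^c$, the integral of $\mu^{-1}(x)x^{j-1}$ is, up to sign and a period independent of $p$,
\[
\alpha^{-c}p^{cj}\frac{L(j,f,\mu)}{G(\mu)}\quad(c\ge1),\qquad(1-p^{j-1}/\alpha)(1-\alpha'/p^{j})L(j,f)\quad(c=0).
\]
The measure is integral for large $p$.

(1) The form $\Delta E_{10}^e$ is congruent to $\Delta$ modulo $11$.
So there is an $11$-ordinary eigenform $f$ of level one in every weight $\kappa=12+10e$.
Choose $\kappa>n$ with $\kappa\equiv n\bmod4$.
Let $\Pi$ be generated by the Ikeda lift of $f$ \cite{Ik1}, of degree $n$ and weight $\lambda=(\kappa+n)/2$. Then
\[
L(s,\Pi,\mu)=L(s,\mu)\prod_{j=1}^nL(s+\lambda-j,f,\mu).
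\]
Up to a constant and a unit, $\fm^\bh\cL^S(m,\varphi,\mu)$ is the product of a Kubota-Leopoldt value and $n$ of the above integrals.
All branches of the measure are nonzero, because $L(\kappa-1,f,\mu)\ne0$.
The claim follows from the Weierstrass preparation theorem.

(2) Here $L^S(s,\Pi,\mu)=L^S(s,\mu\chi_K)L^S(s+\lambda-1,f,\mu)$, where $f$ has weight $2\lambda-1$ and complex multiplication by the same field $K$.
Let $\ell$ be a large prime split in $K$, let $\omega$ be the Teichm\"uller character, and take $\mu=\chi_K\omega^{-1}$.
Then $L(0,\omega^{-1})$ has valuation $-1$.
The second factor gives the integral of $\omega(x)x^{\lambda-2}$, which is congruent to that of $x^{\lambda-1}$.
The latter is a unit for large $\ell$, since $L(\lambda,f)\ne0$.
The omitted Euler factors are congruent to fixed nonzero numbers, so they are units as well.
\end{proof}

\begin{rem}
Two questions are not settled here.
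Our $D$ comes from the expression of the projection to $\varphi$ in terms of Fourier coefficients; unlike \cite{Kat}, we do not describe it by the congruences of $\varphi$.
Also, Proposition \ref{prop_sharp} (2) uses an abelian factor of $L(s,\Pi)$, and we do not know whether $\ell(m,\mu)$ can be omitted when there is no such factor.
\end{rem}

\end{document}
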